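\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\title{Compact leaves of locally conformal symplectic $4$-manifolds of the first kind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lee and anti-Lee vector fields of a locally conformal symplectic structure of the first kind span a foliation by surfaces. Asking whether this foliation has a compact leaf extends the Weinstein conjecture. We answer the question in dimension four, with no genericity assumption: a compact leaf exists unless the manifold fibres over the circle with fibre a torus bundle. Equivalently, on a closed $3$-manifold which is not a torus bundle, every strict contactomorphism has an iterate that preserves a closed Reeb orbit. On every orientable torus bundle this statement fails. The proof combines a Lefschetz-type theorem for degenerate sets of closed Reeb orbits with Nielsen theory on a Birkhoff section.
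\end{abstract}

\noindent{\small\textsf{\textbf{MSC classification [2020]}}: 53D05, 53D10, 53C12, 37C25, 37E30}

\noindent{\small\textsf{\textbf{Key words}}: Locally conformal symplectic structures, strict contactomorphisms, mapping torus, Weinstein conjecture, compact leaves, fixed point index.}

\tableofcontents

\section{Introduction}

A locally conformal symplectic (lcs) structure is a non-degenerate $2$-form $\Phi$ together with a closed $1$-form $\omega$ such that $d\Phi=\omega\wedge\Phi$. The notion goes back to Lee \cite{Lee}. Vaisman \cite{Va} singled out the structures \emph{of the first kind}, for which $\Phi=d\eta-\omega\wedge\eta$ with $d\eta$ of corank two. The kernel of $d\eta$ is then spanned by two commuting vector fields, the anti-Lee field $U$ and the Lee field $V$. They define a locally free action of $\R^2$, whose orbits form the \emph{characteristic foliation} $\cK$. A compact leaf of $\cK$ is a torus.

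Banyaga \cite{Ba} proved that a closed lcs manifold of the first kind fibres over the circle with contact fibre. Bazzoni and Marrero \cite{BM} showed that, if the codimension one foliation $\{\omega=0\}$ has a compact leaf, the structure itself is the mapping torus of a strict contactomorphism. This paper is about the compact leaves of the other foliation, $\cK$.

On the product of a contact manifold and a circle, compact leaves of $\cK$ correspond to closed Reeb orbits. Their existence is the Weinstein conjecture, proved in dimension three by Taubes \cite{Ta}. On a compact Vaisman manifold a compact leaf exists by a theorem of Tsukada \cite{Ts}. Savelyev \cite{Sa} proposed a version of the Weinstein conjecture for exact lcs manifolds, which asks for closed surfaces tangent to $\ker d\eta$. Finamore \cite{Fi} conjectured the existence of compact leaves for the related class of contact foliations. Our main result is the following.

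\medskip
\noindent{\bf Theorem A}
\textit{Let $M$ be a closed connected $4$-manifold with a lcs structure of the first kind. If the characteristic foliation has no compact leaf, then $M$ fibres over the circle with fibre a $T^2$-bundle over the circle. In particular, a compact leaf exists whenever $M$ is not aspherical or $\pi_1(M)$ is not solvable.}

\textit{If $Y$ is a closed connected orientable $3$-manifold, then $Y\times S^1$ carries a lcs structure of the first kind without compact leaves if and only if $Y$ is a $T^2$-bundle over the circle.}
\medskip

From now on, \emph{torus bundle} means $T^2$-bundle over the circle. A strict contactomorphism $\phi$ permutes the closed Reeb orbits. We call such an orbit \emph{$\phi$-periodic} if it is preserved by some $\phi^j$ with $j\geq1$. Theorem A follows from a statement in dimension three.

\medskip
\noindent{\bf Theorem B}
\textit{Let $\phi$ be a strict contactomorphism of a closed connected contact $3$-manifold $(Y,\alpha)$. If no closed Reeb orbit is $\phi$-periodic, then $Y$ is a torus bundle, and every closed Reeb orbit is degenerate and has infinite order in $\pi_1(Y)$. Conversely, every orientable torus bundle carries a contact form and a strict contactomorphism with no $\phi$-periodic closed Reeb orbit.}
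\medskip

For $\phi=\mathrm{Id}$ a closed Reeb orbit is automatically $\phi$-periodic, so Theorem B extends Taubes' theorem to Reeb flows with a symmetry. The exceptional manifolds are the same as in the theorem of Hutchings and Taubes on stable Hamiltonian structures \cite{HT}.

\medskip
\noindent{\bf Corollary C}
\textit{Let $M$ be the mapping torus of a strict contactomorphism of $(Y,\alpha)$, with $Y$ as above. If $\ker\alpha$ is overtwisted, then $\cK$ has a compact leaf. If $Y$ is not a graph manifold, then $\cK$ has infinitely many compact leaves.}
\medskip

The difficulty lies in the degenerate case. A non-degenerate closed orbit is always $\phi$-periodic, but one cannot perturb $\alpha$ to make it non-degenerate, because a generic perturbation destroys the symmetry (see \cite{OS}). The closed orbits may then form a Cantor set, or a wild continuum, on which $\phi$ acts without periodic points. Commuting surface diffeomorphisms are known to have common periodic points under topological hypotheses \cite{FHP}. That theory does not apply here, since $\phi$ need not preserve any Birkhoff section.

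The closest earlier work that we know is \cite{Sa}. There the Fuller index and Gromov--Witten counts give sufficient conditions for a strict contactomorphism to preserve a closed Reeb orbit. We also use an index, but in a different way. We divide the closed orbits of bounded period into finitely many \emph{clusters}, which $\phi$ permutes. We then prove that, if there are no $\phi$-periodic orbits, every cluster has index zero (Theorem \ref{index}). Nielsen theory turns this vanishing into the topological conclusion.

The global input is the recent theorem of Cristofaro-Gardiner and Edtmair \cite{CE} that every Reeb flow in dimension three has a Birkhoff section; the generic case is due to \cite{CDHR,CM}. We also borrow ideas of Shub and Sullivan \cite{SS}, Fuller \cite{Fu}, and Gromoll and Meyer \cite{GM}, as well as Moser's path method. We make no claim in higher dimensions, where the question contains the Weinstein conjecture.

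The paper is arranged in this way:
\begin{itemize}
\item Section \ref{prelim} collects what we need on mapping tori, Birkhoff sections and Nielsen theory;
\item Section \ref{examples} constructs the examples on torus bundles;
\item Section \ref{local} describes the closed Reeb orbits locally and introduces clusters;
\item Section \ref{lefschetz} proves the vanishing of the index;
\item Section \ref{global} proves Theorems A and B and Corollary C.
\end{itemize}

\section{Preliminaries}\label{prelim}

All manifolds and maps are smooth. We write $R$ for the Reeb field of $\alpha$ and $R^t$ for its flow. A \emph{closed orbit} is an embedded circle tangent to $R$, and its \emph{period} is its minimal period. A diffeomorphism $\phi$ is a \emph{strict contactomorphism} if $\phi^*\alpha=\alpha$. It then commutes with $R^t$.

\subsection{Lcs structures of the first kind and mapping tori}

As in \cite[Section 2.1]{BM}, a lcs structure of the first kind on a $4$-manifold is a pair of $1$-forms $(\omega,\eta)$ such that $d\omega=0$, $d\eta$ has rank $2$, and $\omega\wedge\eta\wedge d\eta$ is a volume form. On the mapping torus of a strict contactomorphism of $(Y,\alpha)$, the forms $dt$ and $\alpha$ induce such a structure.

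\begin{lemma}\label{dictionary}
Let $(\omega,\eta)$ be a lcs structure of the first kind on a closed connected $4$-manifold $M$. Then $M$ is the mapping torus of a strict contactomorphism $\phi$ of a closed connected contact $3$-manifold $(Y,\alpha)$, with $\eta$ induced by $\alpha$. The compact leaves of $\cK$ correspond to the finite orbits of $\phi$ on the set of closed Reeb orbits.
\end{lemma}

\begin{proof}
Choose a closed form $\omega'$ with rational periods, so close to $\omega$ that $\omega'\wedge\eta\wedge d\eta$ is a volume form. Then $(\omega',\eta)$ is of the first kind and has the same foliation $\cK$. The leaves of $\{\omega'=0\}$ are compact, so \cite[Theorem A]{BM} gives the first assertion.

The leaf of $\cK$ through $x\in Y$ is compact if and only if the group $\{(t,j)\in\R\times\Z \mid R^t\phi^j(x)=x\}$ has rank two. This happens exactly when $x$ lies on a $\phi$-periodic closed orbit.
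\end{proof}

\subsection{Birkhoff sections}

Let $L$ be a link made of closed orbits. Let $E$ be the real oriented blow-up of $Y$ along $L$, in which each component of $L$ is replaced by its torus of normal directions. The Reeb flow lifts to $E$, and on $\partial E$ it is induced by the linearized flow.

\begin{theorem}[Cristofaro-Gardiner and Edtmair]\label{birkhoff}
For every contact form on a closed connected $3$-manifold there are a non-empty link $L$ of closed orbits and a fibration $E\to S^1$ whose fibres are transverse to the lifted flow at every point of $E$, including the points of $\partial E$.
\end{theorem}

This is \cite[Theorem 1]{CE}, together with the remark following it that the Birkhoff section is $\partial$-strong in the sense of \cite{CDHR}. We may take the fibres connected. The conclusion remains true if further closed orbits are added to $L$, since blowing them up only punctures the fibres.

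\subsection{Nielsen theory}

Let $E$ be a compact connected oriented $3$-manifold with non-empty boundary, fibred over $S^1$ with connected fibre $F$. Let $c\in H^1(E;\Z)$ be the class of the fibration. Consider a flow on $E$ that is tangent to $\partial E$ and positively transverse to the fibres, and let $f\colon F\to F$ be its return map.

Let $\fa$ be a free homotopy class of loops in $E$ with $k=c(\fa)>0$. Each fixed point of $f^k$ determines a loop in $E$. We denote by $I(\fa)$ the fixed point index of $f^k$ on the set of fixed points whose loop lies in $\fa$. This number does not depend on the flow \cite{Ji}.

\begin{lemma}\label{nielsen}
Suppose that $I(\fa)\leq0$ for all $\fa$, that $I(\fa)=0$ whenever $\fa$ cannot be homotoped into $\partial E$, and that $I$ does not vanish identically. Then $E$ is obtained by gluing, along boundary tori, pieces $P=B_P\times S^1$, where $B_P$ is a compact orientable surface with $\chi(B_P)<0$. Let $\ff_P$ be the class of the circle factor, oriented so that $c(\ff_P)>0$. Then:
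\begin{enumerate}
\item $I(\ff_P)=c(\ff_P)\,\chi(B_P)$, and $I$ vanishes on every class that is not a power of some $\ff_P$;
\item a loop in $\partial E$ that is homotopic to a power of $\ff_P$ lies on a boundary torus of $P$, and is that power of the circle factor in this torus.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is a disc, or an annulus whose boundary circles are exchanged, then $f$ has positive Lefschetz number, so some $I(\fa)$ is positive. If $F$ is an annulus whose boundary circles are preserved, then $I\equiv0$. Hence $\chi(F)<0$.

Put $f$ in Nielsen--Thurston standard form. The fixed point classes of its iterates, with their indices, are listed by Jiang and Guo \cite[Section 3]{JG}. We use the following items.
\begin{itemize}
\item An interior periodic orbit of a pseudo-Anosov piece is alone in its free homotopy class, has non-zero index, and is not homotopic into $\partial E$. So there is no pseudo-Anosov piece.
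\item A centre of rotation, in a periodic piece or in an annulus that is flipped, forms a class of index $+1$. So there is no such point.
\item The remaining classes are fixed circles in twisted annuli, of index $0$, and maximal fixed subsurfaces, whose index is their Euler characteristic.
\end{itemize}
Thus the maximal periodic pieces suspend to circle bundles $P=B_P\times S^1$ without singular fibres, and the circle factors on the two sides of a gluing torus are not parallel. The surface $F\cap P$ covers $B_P$ with degree $c(\ff_P)$, and it is fixed by the corresponding iterate of $f$. This gives 1.

In the Bass--Serre tree of the decomposition, a non-trivial power of $\ff_P$ fixes only the vertex of $P$ and its neighbours. In a piece, only powers of the circle factor can lie in two distinct peripheral subgroups. This gives 2.
\end{proof}

\section{Some examples of lcs manifolds of the first kind without compact leaves}\label{examples}

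Let $A\in SL(2,\Z)$, and let $Y_A$ be the quotient of $T^2\times\R$ by $(x,z)\mapsto(Ax,z+1)$. Every orientable torus bundle is of this form.

\begin{proposition}\label{example}
There are a contact form on $Y_A$ and a strict contactomorphism $\phi$, isotopic to the identity, such that no closed orbit is $\phi$-periodic.
\end{proposition}

\begin{proof}
Choose a curve of covectors $a\colon\R\to(\R^2)^*$ with $a(z+1)A=a(z)$ and $\det(a,a')>0$, which makes at least one full turn around the origin for $z\in[0,1]$. After a small perturbation, $a$ is real analytic. Then $\alpha=a(z)\cdot dx$ is a contact form on $Y_A$.

The Reeb field is tangent to the tori $\{z=\mathrm{const}\}$. It is linear on each of them and spans $\ker a'(z)$. The direction of $a'$ is analytic and non-constant. So the set $Z\subset\R/\Z$ of tori that contain closed orbits is countable.

Choose $H\colon\R/\Z\to\R$ with no critical point in $Z$. Define a vector field $v(z)$, tangent to the tori, by
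\[
a\cdot v=H,\qquad a'\cdot v=H'.
\]
Then $\mathcal{L}_v\alpha=-(a'\cdot v)\,dz+dH=0$, so the flow $\phi^s$ of $v$ consists of strict contactomorphisms.

For $z\in Z$ write $a'(z)=\kappa\ell$, with $\ell$ a primitive integral covector. The closed orbits in this torus are the level sets of $\ell\cdot x\in\R/\Z$. The map $\phi^s$ rotates this circle of orbits by $sH'(z)/\kappa$. For $s$ outside a countable set, all these rotations are irrational.
\end{proof}

By Lemma \ref{dictionary}, the mapping torus of $\phi$ is a lcs structure of the first kind on $Y_A\times S^1$ without compact leaves.

\section{Local structure of the set of closed Reeb orbits}\label{local}

For the rest of the paper, $\phi$ is a strict contactomorphism of a closed connected contact $3$-manifold $(Y,\alpha)$.

\subsection{Unipotent orbits}

\begin{lemma}\label{nondeg}
If $1$ is not an eigenvalue of the linearized return map of a closed orbit $\gamma$, then $\gamma$ is $\phi$-periodic.
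\end{lemma}

\begin{proof}
Let $\tau$ be the period of $\gamma$. Take $x\in\gamma$, and let $y$ be the limit of a subsequence of $\phi^j(x)$. Then $R^\tau(y)=y$. The trace of $dR^\tau$ on $\ker\alpha$ is the same at all the points $\phi^j(x)$, hence also at $y$, and it is different from $2$. By the implicit function theorem, the orbit of $y$ is the only orbit passing near $y$ that closes up in time $\tau$. So it equals $\phi^j(\gamma)$ for infinitely many $j$.
\end{proof}

Until the end of the proof of Theorem B we assume:
\begin{equation}\tag{$*$}
\text{no closed orbit is $\phi$-periodic.}
\end{equation}
By Lemma \ref{nondeg}, the linearized return map of every closed orbit $\gamma$ has the form $1+n$ with $n^2=0$. Transporting a non-zero fixed vector by the linearized flow gives a normal vector field along $\gamma$. It defines a parallel copy $\gamma^\natural$, the \emph{natural push-off} of $\gamma$. Its isotopy class in a punctured neighbourhood of $\gamma$ does not depend on the fixed vector.

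\begin{lemma}\label{product}
Let $\gamma$ be a closed orbit and $T>0$. There is an arbitrarily thin solid torus $S^1\times D$ around $\gamma$ such that every closed orbit of period at most $T$ that meets it is a circle $S^1\times\{z\}$. The natural push-off of each such orbit is a nearby circle $S^1\times\{z'\}$.

The first statement also holds for every vector field sufficiently $C^1$-close to $R$, with a nearby solid torus.
\end{lemma}

\begin{proof}
Let $h$ be the return map on a small disc transverse to $\gamma$. An orbit of period at most $T$ that passes close enough to $\gamma$ corresponds to a periodic point of $h$. Its period is bounded by some $N$ depending only on $T$ and $\gamma$.

A unipotent matrix has conjugates arbitrarily close to the identity. So for any $\varepsilon>0$ we can choose coordinates and shrink the disc so that $\|dh-1\|\leq\varepsilon$. Let $x$ have period $p\leq N$, and put $v_i=h^{i+1}(x)-h^i(x)$. Then
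\[
|v_{i+1}-v_i|\leq\varepsilon|v_i|,\qquad v_0+\dots+v_{p-1}=0 .
\]
If $\varepsilon$ is small compared with $1/N^2$, this forces $v_0=0$. So all these periodic points are fixed points (compare \cite{SS}).

The maps $h_t=(1-t)\,\mathrm{Id}+th$, for $t\in[0,1]$, are embeddings, and they fix every fixed point of $h$. Send $(t,z)$ to the point obtained by flowing $h_t^{-1}(z)$ for the fraction $t$ of its return time. This map takes the same values at $t=0$ and $t=1$. After reparametrizing the isotopy $h_t$ near $t=0,1$, it gives the required embedding of $S^1\times D$.

In these coordinates the linearized flow is $dh_t$, which stays close to the identity. This proves the statement about push-offs. The construction uses only the bound on $dh$, so it applies to nearby vector fields.
\end{proof}

\subsection{Clusters}

Let $\cP_T$ be the union of the closed orbits of period at most $T$. It is compact. By Lemma \ref{product}, the period is a continuous function on $\cP_T$, and $\cP_T$ is a principal circle bundle over its space of orbits. That space is compact and is locally a closed subset of a disc.

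If $L\subset\cP_T$ is a link of closed orbits and $\gamma\subset\cP_T$, let $[\gamma]_L$ be the free homotopy class of $\gamma^\natural$ in $Y\setminus L$. When $\gamma$ is not a component of $L$, this is the class of $\gamma$ itself.

\begin{definition}
Two closed orbits $\gamma,\gamma'\subset\cP_T$ are \emph{equivalent} if $[\gamma]_L=[\gamma']_L$ for every link $L\subset\cP_T$ of closed orbits. A \emph{cluster} of $\cP_T$ is the union of the orbits in an equivalence class.
\end{definition}

\begin{lemma}\label{clusters}
The set $\cP_T$ has finitely many clusters. Each is open and closed in $\cP_T$, and each is preserved by some iterate of $\phi$.
\end{lemma}

\begin{proof}
Any link $L\subset\cP_T$ meets the solid torus of Lemma \ref{product} in finitely many circles $S^1\times\{z\}$. All the remaining circles of this form are homotopic in the complement of $L$. So all the orbits of $\cP_T$ in the solid torus are equivalent, and clusters are open. By compactness there are finitely many, so they are also closed. The definition is invariant under $\phi$, so $\phi$ permutes them.
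\end{proof}

\begin{lemma}\label{section}
Let $K\neq Y$ be a cluster. There is a surface $\Sigma\subset Y$, without boundary and transverse to $R$, that meets each orbit of $K$ exactly once.
\end{lemma}

\begin{proof}
Let $\bar K$ be the space of orbits of $K$, and let $e\in H^2(\bar K;\Z)$ be the Euler class of $K\to\bar K$, in \v{C}ech cohomology. Suppose $e\neq0$. By Zorn's lemma and the continuity of \v{C}ech cohomology, there is a minimal closed set $B\subset\bar K$ on which $e$ is non-zero.

Let $D$ be a small open disc transverse to an orbit of $B$, so that $B\cap D$ is open in $B$ and closed in $D$. By minimality, $e$ vanishes on $B\setminus D$. Hence $H^2_c(B\cap D;\Z)\neq0$. But this group vanishes for every proper closed subset of an open disc, so $D\subset B$. The preimage of $B$ is therefore open and closed in $Y$, which contradicts $K\neq Y$.

So $e=0$, and there is a continuous map $K\to\R/\Z$ that increases at constant speed, with degree one, along each orbit. Extend it to a neighbourhood of $K$, approximate it by a smooth map, and average the result along the flow over a unit time interval. We get a smooth map $p$ with $dp(R)>0$ near $K$, of degree one on each orbit of $K$. Take $\Sigma=p^{-1}(0)$.
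\end{proof}

\section{A Lefschetz-type result for strict contactomorphisms}\label{lefschetz}

\subsection{Functions with a symmetry}

\begin{proposition}\label{morse}
Let $S$ be a function on a surface $\Sigma$, with compact critical set $C$. Let $\Psi$ be a diffeomorphism between two neighbourhoods of $C$ such that $\Psi(C)=C$ and $S\circ\Psi=S$. If $\Psi$ has no periodic point in $C$, then the total Poincar\'e--Hopf index of $dS$ along $C$ is zero.
\end{proposition}

\begin{proof}
Fix a critical value. Choose compact neighbourhoods $N$ and $N'$ of $C$, with smooth boundaries transverse to the corresponding level set, such that $N\cup\Psi(N)\subset\operatorname{int}N'$. On a small interval around this value, the restrictions of $S$ to $\partial N$ and to $\partial N'$ have no critical values.

By Sard's theorem, $S(C)$ is covered by finitely many disjoint intervals $[a,b]$ whose endpoints are regular values and for which such $N$ and $N'$ exist. Fix one of them, and write $N_t=N\cap\{S\leq t\}$ and $N'_t=N'\cap\{S\leq t\}$. By Morse theory, the index of $dS$ along $C\cap S^{-1}[a,b]$ equals $\chi(N_b,N_a)$. We show that this number is zero.

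Over $[a,b]$, the function $S$ is a trivial fibration on $N'\setminus\operatorname{int}N$. So there is a deformation retraction
\[
r\colon N'_b\to N_b\cup N'_a
\]
that does not increase $S$ and that maps $N'_b\setminus N_b$ into $\partial N\cup N'_a$. Hence the finite polyhedron $X=N_b/N_a$ is homotopy equivalent to $N'_b/N'_a$. (If $N_a$ is empty, $X$ is $N_b$ with a disjoint base point.) The same argument applies to $\Psi(N)$ in place of $N$. Therefore $r\circ\Psi$ induces a homotopy equivalence of $X$.

Choose a vector field on $N\cap S^{-1}[a,b]$ that is tangent to $\partial N$, vanishes on $C$, and strictly decreases $S$ elsewhere. Its time-one map induces a map $\psi\colon X\to X$ homotopic to the identity. Put
\[
G=\psi\circ r\circ\Psi\colon X\to X .
\]
The map $G$ is constant near the base point. It agrees with $\Psi$ on $C\cap S^{-1}[a,b]$, and it strictly decreases $S$ at all other points. So the base point is the only periodic point of $G$, and it has index $1$ for every iterate. The Lefschetz--Hopf theorem gives
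\[
\sum_i(-1)^i\operatorname{tr}\big(G_*^j \,\big|\, H_i(N_b,N_a;\mathbb{Q})\big)=0\qquad\text{for all } j\geq1 .
\]
Hence the non-zero eigenvalues of $G_*$ in even and in odd degree coincide, with multiplicities; this is the argument of \cite{Fu}. Since $G_*$ is invertible, $\chi(N_b,N_a)=0$.
\end{proof}

\subsection{The index of a cluster}

Let $K\neq Y$ be a cluster of $\cP_T$, all of whose orbits have period less than $T$. Let $\Sigma$ be given by Lemma \ref{section}, and put $C=K\cap\Sigma$. Near $C$ we have the return map $h(x)=R^{\tau(x)}(x)$ of $\Sigma$. It preserves the area form $d\alpha|_\Sigma$.

\begin{theorem}\label{index}
Assume $(*)$. For every $r\geq1$, the set $C$ is an isolated set of fixed points of $h^r$, and its fixed point index is zero.
\end{theorem}

\begin{proof}
We replace $\phi$ by an iterate that preserves $K$. We work on a neighbourhood of $C$, which we shrink when necessary. The proof has four steps.

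\medskip
\noindent\textbf{First step: reduction to $r=1$.}
A fixed point of $h$ near $C$ lies on a closed orbit of period less than $T$. By Lemma \ref{clusters} it belongs to $C$.

Fix a Riemannian metric on $\Sigma$, and put $\delta(x)=\exp_x^{-1}h(x)$. The zero set of the vector field $\delta$ is $C$, and its index is the fixed point index of $h$. Along $C$ we have $dh=1+n$ with $n^2=0$, and the derivative of $\delta$ is $n$. Let $\cI$ be the ideal of smooth functions generated by the components of $\delta$.

By Hadamard's lemma, $\exp_x^{-1}h^r(x)=B_r(x)\,\delta(x)$ for a smooth field of endomorphisms $B_r$ that equals $r+\binom r2 n$ on $C$. Its determinant is positive near $C$. So $h^r$ has the same fixed set and the same index as $h$.

\medskip
\noindent\textbf{Second step: a generating function.}
Let $\sigma_x\colon[0,1]\to\Sigma$ be the short geodesic from $h(x)$ to $x$. Define
\[
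S(x)=\tau(x)+\int_{\sigma_x}\alpha .
\]
This is the integral of $\alpha$ over the loop that follows the flow from $x$ to $h(x)$ and returns along $\sigma_x$.

On $\Sigma$ we have $h^*\alpha=\alpha+d\tau$. So the boundary terms cancel when we differentiate, and
\[
dS(v)=\int_0^1 d\alpha\big(J_v(s),\dot\sigma_x(s)\big)\,ds,
\]
where $J_v$ is the variation field of $\sigma_x$. It follows that $dS=B\delta$ for a smooth bundle map $B\colon T\Sigma\to T^*\Sigma$. Along $C$ it is given by
\[
(Bw)(v)=d\alpha\big(w,(1+\tfrac12n)v\big).
\]
This map is invertible, and it is homotopic through invertible maps to $w\mapsto d\alpha(w,\cdot)$. Consequently:
\begin{itemize}
\item the critical set of $S$ is $C$, and the components of $dS$ generate $\cI$;
\item the index of $dS$ along $C$ equals the fixed point index of $h$.
\end{itemize}
Since $n$ has rank at most one, $d\alpha(nw,nv)=0$. So the Hessian of $S$ along $C$ is
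\begin{equation}\label{hessian}
H(w,v)=d\alpha(nw,v).
\end{equation}

\medskip
\noindent\textbf{Third step: an approximate symmetry.}
Identifying $C$ with the space of orbits of $K$, we get from $\phi$ a homeomorphism $\bar\phi$ of $C$. By $(*)$ it has no periodic point.

Near each point of $C$, the map $\bar\phi$ extends to a local diffeomorphism of $\Sigma$ of the form $g_i(x)=R^{t_i(x)}\phi(x)$. It preserves $d\alpha$ and commutes with $h$, so it preserves $\cI$. Near any point of $C$, two such extensions differ by an integer power of $h$.

We claim that $S\circ g_i-S\in\cI^2$. Apply $\phi$ to the loop that defines $S(x)$, and slide the result along the flow. Neither operation changes the integral of $\alpha$. We obtain the loop that follows the flow from $g_i(x)$ to $hg_i(x)$ and returns along $g_i(\sigma_x)$. Thus
\[
S(g_i(x))-S(x)=\int_{\sigma_{g_i(x)}}\alpha-\int_{g_i(\sigma_x)}\alpha .
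\]
These two arcs have the same endpoints. The right-hand side is the value at $(x,h(x))$ of a smooth function of the two endpoints, namely the signed area between the arcs. That function vanishes to second order on the diagonal, and the claim follows from Hadamard's lemma.

Now embed $\Sigma$ in a Euclidean space. Take a partition of unity $\{\chi_i\}$ subordinate to finitely many domains of the $g_i$ that cover $C$. Let $g$ be the nearest point projection of $\sum\chi_ig_i$ to $\Sigma$.

Since $h^k-\mathrm{Id}$ has components in $\cI$, the map $g$ is locally congruent to each $g_i$ modulo $\cI$. On $C$ we have
\[
g=\bar\phi,\qquad dg=(1+\kappa n)\,dg_i
\]
for some real-valued function $\kappa$. So $g$ is a diffeomorphism between neighbourhoods of $C$.

The components of $dS$ lie in $\cI$, so Taylor's formula gives $S\circ g-S\circ g_i\in\cI^2$. Both $dg_i$ and $1+\kappa n$ preserve the form \eqref{hessian}. We conclude that the function
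\[
u=S\circ g-S
\]
lies in $\cI^2$ and has vanishing Hessian along $C$.

\medskip
\noindent\textbf{Fourth step: an exact symmetry.}
The components of $dS$ generate $\cI$. Using a partition of unity we can therefore write $u=a(dS,dS)$, where $a$ is a smooth symmetric bilinear form on $T^*\Sigma$. Along $C$ the Hessian of $u$ is $2HaH$. So $HaH=0$, and hence $(Ha)^2=0$ there.

Put $S_t=S+tu$ for $t\in[0,1]$. Then $dS_t=\Lambda_t\,dS$, for a smooth field of endomorphisms $\Lambda_t$ that equals $1+2tHa$ on $C$. Since $Ha$ is nilpotent, $\Lambda_t$ is invertible near $C$ for all $t$. Therefore
\[
u=a(dS,\Lambda_t^{-1}dS_t)=dS_t(W_t),
\]
where $W_t$ is a smooth vector field that vanishes on $C$.

The flow $\rho_t$ of $-W_t$ is defined near $C$ for $t\in[0,1]$. It fixes $C$ pointwise and satisfies $S_t\circ\rho_t=S$. So $\Psi=g\circ\rho_1$ satisfies $S\circ\Psi=S$ and $\Psi|_C=\bar\phi$. By Proposition \ref{morse} the index of $dS$ is zero, and by the second step so is the index of $h$.
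\end{proof}

\section{Global structure of a lcs manifold of the first kind without compact leaves}\label{global}

\subsection{The indices of a Birkhoff section}

We continue to assume $(*)$. Let $L$ and $E\to S^1$ be as in Theorem \ref{birkhoff}, with class $c$ and return map $f\colon F\to F$. On the boundary torus over a component $\gamma$ of $L$, the lifted flow has closed orbits, and all of them lie in the class of $\gamma^\natural$. In particular $c(\gamma^\natural)>0$.

\begin{proposition}\label{formula}
Assume $(*)$, and assume that no cluster of any $\cP_T$ equals $Y$. Then, for every free homotopy class $\fa$ in $E$ with $c(\fa)>0$,
\[
I(\fa)=-\sum_\gamma c(\gamma^\natural),
\]
where the sum runs over the components $\gamma$ of $L$ such that $\fa$ is a power of $[\gamma]_L$.
\end{proposition}

\begin{proof}
Let $k=c(\fa)$. Choose $T$ larger than $k$ times the maximal return time of $F$, and larger than the periods of the components of $L$.

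The closed orbits $\gamma$ such that $\fa$ is a power of $[\gamma]_L$ have period less than $T$. The class $[\gamma]_L$ is constant on clusters, so these orbits form a finite union of clusters $K_1,\dots,K_s$ of $\cP_T$. Let $q_i$ be the value of $c([\gamma]_L)$ on $K_i$, and let $r_i=k/q_i$. Let $\Sigma_i$ be a section of $K_i$ as in Lemma \ref{section}, with return map $h_i$.

Perturb $R$ slightly in the $C^1$ topology to a vector field $R'$, not necessarily a Reeb field, with two properties:
\begin{itemize}
\item the components of $L$ are still closed orbits, and they are elliptic with irrational rotation number;
\item all closed orbits and their iterates are non-degenerate up to period $T$.
\end{itemize}
The first property can be achieved because a unipotent matrix is a limit of elliptic ones. The lift of $R'$ to $E$ is still transverse to the fibres, so it computes $I(\fa)$. It has no closed orbit on $\partial E$.

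By compactness of $E$, every closed trajectory of $R'$ in the class $\fa$ lies close to one of the $K_i$. By Lemma \ref{product}, it is the $r_i$-th iterate of an orbit that meets $\Sigma_i$ exactly once. Conversely, every orbit of this kind near $K_i$, other than a component of $L$, has its $r_i$-th iterate in the class $\fa$. For orbits near a component of $L$, this is again Lemma \ref{product}.

Each of these orbits meets $F$ in $q_i$ points. So it contributes to $I(\fa)$ exactly $q_i$ times its index as a fixed point of the perturbed map $h_i^{r_i}$.

By Theorem \ref{index}, the indices of all the fixed points of the perturbed map $h_i^{r_i}$ add up to zero. Each component of $L$ contained in $K_i$ is elliptic and accounts for $+1$ in this sum, but it does not contribute to $I(\fa)$. So the contribution of $K_i$ to $I(\fa)$ is $-q_i$ times the number of components of $L$ in $K_i$. Summing over $i$ gives the formula.
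\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem B]
The converse statement is Proposition \ref{example}. For the direct statement, assume $(*)$. All closed orbits are degenerate by Lemma \ref{nondeg}.

Suppose first that some cluster equals $Y$. By Lemma \ref{product}, the orbits are the fibres of a circle bundle over a closed surface, which is oriented by $d\alpha$. The map $\phi$ induces a homeomorphism of this surface without periodic points. By the trace argument at the end of the proof of Proposition \ref{morse}, the surface has Euler characteristic zero. So $Y$ is a circle bundle over $T^2$. It is therefore a torus bundle, and its circle fibres have infinite order in $\pi_1(Y)$.

Now suppose that no cluster equals $Y$. Let $\gamma_0$ be any closed orbit, and choose $L$ as in Theorem \ref{birkhoff} with $\gamma_0\subset L$. By Proposition \ref{formula}:
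\begin{itemize}
\item $I(\fa)\leq0$ for all $\fa$;
\item $I(\fa)=0$ unless $\fa$ is homotopic into $\partial E$;
\item $I([\gamma]_L)<0$ for every component $\gamma$ of $L$.
\end{itemize}
So Lemma \ref{nielsen} applies, and $E$ is a union of pieces $P=B_P\times S^1$.

Let $\gamma$ be a component of $L$. Since $I([\gamma]_L)\neq0$, the two parts of Lemma \ref{nielsen} show that $\gamma^\natural$ is a power of the circle factor of the piece $P$ adjacent to $\gamma$. The curve $\gamma^\natural$ is primitive in the boundary torus, so it is the circle factor itself. It is also a longitude of $\gamma$. Hence the circle fibration of $P$ extends over $\gamma$, with $\gamma$ as a regular fibre.

Let $b_P$ be the number of components of $L$ adjacent to $P$. We compute $I(\ff_P)$ in two ways, by Lemma \ref{nielsen} and by Proposition \ref{formula}:
\[
c(\ff_P)\,\chi(B_P)=I(\ff_P)=-b_P\,c(\ff_P).
\]
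So $\chi(B_P)+b_P=0$. When the $b_P$ orbits are filled back in, $P$ becomes a circle bundle over a compact orientable surface of Euler characteristic zero. This surface is a torus or an annulus.

If it is a torus for some $P$, then $Y$ is a circle bundle over $T^2$. Otherwise $Y$ is a cyclic union of copies of $T^2\times[0,1]$. In both cases $Y$ is a torus bundle. The orbit $\gamma_0$ is either a fibre of the circle bundle, or an essential curve in a fibre torus. So it has infinite order in $\pi_1(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\cK$ has no compact leaf, then by Lemma \ref{dictionary} and Theorem B the manifold $M$ is a mapping torus whose fibre is a torus bundle. So $M$ is aspherical and $\pi_1(M)$ is polycyclic.

If $Y$ is a torus bundle, Section \ref{examples} gives a structure without compact leaves on $Y\times S^1$. Conversely, suppose that $Y\times S^1$ has such a structure. Then $Y$ is aspherical and $\pi_1(Y)$ is polycyclic.

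We claim that $b_1(Y)>0$. Otherwise $\pi_1(Y)$ would be the kernel of every non-trivial homomorphism $\pi_1(Y\times S^1)\to\Z$. It would then be the fundamental group of a torus bundle, which has positive first Betti number, a contradiction.

So $\pi_1(Y)$ maps onto $\Z$, with finitely generated kernel. By Stallings' fibration theorem and the Poincar\'e conjecture, $Y$ fibres over the circle. The fibre is an orientable aspherical surface with solvable fundamental group, hence a torus.
\end{proof}

\begin{proof}[Proof of Corollary C]
Here we no longer assume $(*)$. If $\ker\alpha$ is overtwisted, Hofer's theorem \cite{Ho} gives a closed orbit of finite order in $\pi_1(Y)$. By Theorem B, some closed orbit is $\phi$-periodic.

The second statement does not need Section \ref{lefschetz}. Let $L$, $E$ and $f$ be as above. If $f$ had no pseudo-Anosov piece, then $E$, and hence its Dehn filling $Y$, would be a graph manifold in the sense of Waldhausen. So $f$ has a pseudo-Anosov piece, and therefore positive topological entropy; see also \cite{CE}. By Katok's theorem \cite{Ka}, there are infinitely many hyperbolic closed orbits. Each of them is $\phi$-periodic by Lemma \ref{nondeg}, and Lemma \ref{dictionary} gives infinitely many compact leaves.
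\end{proof}

\begin{thebibliography}{CDHR}
\small
\bibitem[Ba]{Ba} A. Banyaga, \emph{Some properties of locally conformal symplectic structures}, Comment. Math. Helv. 77 (2002), 383--398.
\bibitem[BM]{BM} G. Bazzoni and J. C. Marrero, \emph{On locally conformal symplectic manifolds of the first kind}, Bull. Sci. Math. 143 (2018), 1--57; arXiv:1510.04947.
\bibitem[CDHR]{CDHR} V. Colin, P. Dehornoy, U. Hryniewicz and A. Rechtman, \emph{Generic properties of $3$-dimensional Reeb flows: Birkhoff sections and entropy}, arXiv:2202.01506.
\bibitem[CM]{CM} G. Contreras and M. Mazzucchelli, \emph{Existence of Birkhoff sections for Kupka--Smale Reeb flows of closed contact $3$-manifolds}, arXiv:2110.07491.
\bibitem[CE]{CE} D. Cristofaro-Gardiner and O. Edtmair, \emph{Every Reeb flow on a closed three-manifold has a Birkhoff section}, arXiv:2612.27157.
\bibitem[Fi]{Fi} D. Finamore, \emph{Contact foliations and generalised Weinstein conjectures}, Ann. Global Anal. Geom. 65 (2024).
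\bibitem[FHP]{FHP} J. Franks, M. Handel and K. Parwani, \emph{Fixed points of abelian actions}, J. Mod. Dyn. 1 (2007), 443--464.
\bibitem[Fu]{Fu} F. B. Fuller, \emph{The existence of periodic points}, Ann. of Math. 57 (1953), 229--230.
\bibitem[GM]{GM} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969), 361--369.
\bibitem[Ho]{Ho} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993), 515--563.
\bibitem[HT]{HT} M. Hutchings and C. H. Taubes, \emph{The Weinstein conjecture for stable Hamiltonian structures}, Geom. Topol. 13 (2009), 901--941.
\bibitem[Ji]{Ji} B. Jiang, \emph{Estimation of the number of periodic orbits}, Pacific J. Math. 172 (1996), 151--185.
\bibitem[JG]{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. 160 (1993), 67--89.
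\bibitem[Ka]{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.
\bibitem[Lee]{Lee} H.-C. Lee, \emph{A kind of even-dimensional differential geometry and its application to exterior calculus}, Amer. J. Math. 65 (1943), 433--438.
\bibitem[OS]{OS} Y.-G. Oh and Y. Savelyev, \emph{Strict contactomorphisms are scarce}, arXiv:2504.16458.
\bibitem[Sa]{Sa} Y. Savelyev, \emph{A conformal symplectic Weinstein conjecture}, arXiv:2102.05820.
\bibitem[SS]{SS} M. Shub and D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.
\bibitem[Ta]{Ta} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007), 2117--2202.
\bibitem[Ts]{Ts} K. Tsukada, \emph{The canonical foliation of a compact generalized Hopf manifold}, Differential Geom. Appl. 11 (1999), 13--28.
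\bibitem[Va]{Va} I. Vaisman, \emph{Locally conformal symplectic manifolds}, Internat. J. Math. Math. Sci. 8 (1985), 521--536.
\end{thebibliography}

\end{document}
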